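\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Arbitrarily many Markov moves]{A closed $4$-braid unknot can require arbitrarily many Markov moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of stabilizations needed in Markov's theorem is not bounded by any function of the link and the numbers of strands. This happens already for closed $4$-braids representing the unknot, and it happens for every link $L$ on any number $n\geq b(L)+3$ of strands. More generally, we give a topological condition under which every sequence of Markov moves realizing a $k$-iterated exchange move has length at least of order $\sqrt{k}$.
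\end{abstract}

\maketitle

We write $\sigma_1,\ldots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$, and $\widehat{\beta}$ for the closure of $\beta\in B_n$. As in \cite{It}, $\Br_n(L)$ is the set of $n$-braids closing to a given oriented link $L$. The braid index $b(L)$ is the least $n$ for which this set is non-empty. By Markov's theorem, two braids with the same closure are connected by conjugations, stabilizations $\beta\mapsto\beta\sigma_n^{\pm1}$ and destabilizations.

\begin{definition}
The \emph{Markov distance} $d(\beta,\beta')$ is the least number of stabilizations and destabilizations in such a sequence. Conjugations are not counted.
\end{definition}

If $\beta\in B_n$ and $\beta'\in B_{n'}$ have a \emph{common stabilization} in $B_N$, meaning that conjugations and stabilizations turn both into the same $N$-braid, then $d(\beta,\beta')\leq 2N-n-n'$. For Heegaard splittings of non-Haken manifolds, the number of stabilizations needed is bounded linearly in the genera \cite{RS}. A stabilization of a closed braid depends on the site where it is performed, and Birman and Menasco describe sequences of Markov moves as black boxes \cite{MTWS}. The stabilization problem for closed braids is the following: \emph{Is the Markov distance bounded on $\Br_n(L)$?}

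For $n\leq3$ it is, since there are only finitely many conjugacy classes \cite{BM3}. For general $n$ there are finitely many modulo exchange moves \cite{BM6}, and an exchange move costs one positive stabilization and one positive destabilization \cite[Lemma 1]{BW}. So the problem is whether a long sequence of exchange moves always has a shortcut.

Morton found a $4$-braid unknot which cannot be destabilized \cite{Mo2}. The effect of exchange moves on conjugacy classes was studied in \cite{Mo1,Fi,SS}, and Ito \cite{It} proved that iterating any non-degenerate exchange move gives infinitely many classes. These results do not decide the problem. For example, the braids $\sigma_1\sigma_2^{2k+1}\sigma_3\sigma_2^{-2k}$ come from a non-degenerate exchange move, but each is at distance three from the trivial $1$-braid.

We show that the answer is negative, already for the simplest link and the smallest possible number of strands.

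\begin{theorem}
\label{theorem:main}
\begin{enumerate}
\item[(i)] The $4$-braids
\[ \beta_k=\sigma_1^{2}\sigma_2^{-1}\sigma_1\,\sigma_2^{2k}\,\sigma_3^{-1}\sigma_2\sigma_3^{-1}\,\sigma_2^{-2k}\qquad(k\geq0)\]
represent the unknot, and there is a constant $C$ such that
\[ k-l\leq C\,(d(\beta_k,\beta_l)+1)^2\qquad(k\geq l\geq0).\]
In particular, every common stabilization of $\beta_k$ and the trivial $1$-braid has at least a constant times $\sqrt{k}$ strands.
\item[(ii)] For every oriented link $L$ and every $n\geq b(L)+3$, the Markov distance is unbounded on $\Br_n(L)$.
\item[(iii)] The Markov distance is unbounded on the set of minimal braid representatives of the knot $7_6$.
\end{enumerate}
\end{theorem}

By the unlink theorem \cite{BM5}, every $\beta_k$ can be simplified by Markov moves without ever exceeding five strands. Theorem \ref{theorem:main} says that the extra strand must be created and removed an unbounded number of times, and that no fixed supply of extra strands avoids this. The $\widehat{\beta_k}$ are all transversely isotopic \cite{BW}, so there is no bound in the transverse Markov theorem \cite{OS,Wr} either.

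The closest earlier result concerns fibre surfaces. Baader and Misev \cite{BaM} showed that iterated Stallings twists make the number of Hopf plumbings needed for stabilization unbounded, and Tagami \cite{Ta} reproved the unboundedness using the Hopf invariant. Invariants of that kind cannot be used here. The transverse type of $\beta_k$ is constant. Moreover, $\beta_k$ is $\beta_0$ times a single commutator, so every quasimorphism of every braid group is bounded on the family.

We deduce Theorem \ref{theorem:main} from a general statement about exchange moves. Throughout, braid words are traversed from right to left, as maps are composed.

\begin{definition}
\label{definition:exchange}
Let $2\leq r\leq n-2$, and let $\beta=AB$ with $A\in\langle\sigma_1,\ldots,\sigma_r\rangle$ and $B\in\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. Let $\tau=(\sigma_2\cdots\sigma_r)^r$ be the full twist of the \emph{middle strands} $2,\ldots,r+1$, and put $\ex^k(\beta)=A\tau^kB\tau^{-k}$. For $r=n-2$ this is the iterated exchange move of \cite{SS,It}.

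Closing the first strand of $A$ on the left, and the strands $r+2,\ldots,n$ of $B$ on the right, gives $r$-strand tangles $Q_A$ and $Q_B$. The link $L=\widehat{\beta}$ is the closure of $Q_AQ_B$ in an unknotted solid torus $V$. Let $P_0$ and $P_1$ be the meridian discs of $V$ through which $L$ enters and leaves $Q_B$.

The exchange move is \emph{stably non-degenerate} if no ambient isotopy of $S^3$ preserving $L$ carries $P_0$ to $P_1$. The boundary of the disc is free to move.
\end{definition}

The closure of $\ex^k(\beta)$ is likewise the closure of $Q_A\tau^kQ_B\tau^{-k}$, with discs $P_0$ and $P_1$ at the two ends of $\tau^kQ_B\tau^{-k}$. Turning the cylinder containing $Q_B$ through $k$ full turns identifies this link with $L$ and preserves both discs.

\begin{theorem}
\label{theorem:exchange}
If the exchange move of $\beta=AB$ is stably non-degenerate, there is a constant $C=C(A,B)$ such that for all $k,l\in\Z$
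\[ |k|-|l|\leq C\,\bigl(d(\ex^k(\beta),\ex^l(\beta))+1\bigr)^2.\]
\end{theorem}

The hypothesis fails if $Q_A$ or $Q_B$ is isotopic to a braid. In the hyperbolic case this is the only way it can fail.

\begin{corollary}
\label{corollary:hyperbolic}
Suppose that $L$ and $L\cup\partial P_0$ are hyperbolic links and that neither $Q_A$ nor $Q_B$ is isotopic to a braid. Then the conclusion of Theorem \ref{theorem:exchange} holds.
\end{corollary}

The braid $\ex^k(\beta)$ has $k$ twists at $P_1$ and $-k$ twists at $P_0$. We shall count only those twists of a braid which take place on a disc in a prescribed isotopy class in $(S^3,L)$. A stabilization may create a great deal of twisting, but it does so in cancelling pairs on isotopic discs. The next two lemmas provide a way of counting in which this cancellation is exact up to a controlled error.

We view $B_n$ as the mapping class group of a disc $D_n$ with $n$ punctures on a horizontal line. Let $\varepsilon_i$ be the vertical arc between the punctures $i$ and $i+1$, and regard $D_n$ as the part of $D_{n+1}$ to the left of $\varepsilon_n$. A \emph{frame} is the image of $x_n=\{\varepsilon_1,\ldots,\varepsilon_{n-1}\}$ under a braid. A \emph{curve} is an isotopy class of simple closed curves enclosing at least two punctures; the boundary-parallel curve is allowed. Arcs end on $\partial D_n$, and their isotopies fix the endpoints. A \emph{system} is a curve or a family of disjoint arcs. It \emph{crosses} a curve $c$ if it cannot be isotoped off $c$. Every frame crosses every curve.

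The cover of the punctured disc associated to $c$ compactifies to a closed annulus. For a system $y$ crossing $c$, let $\pi_c(y)$ be the set of lifts of components of $y$ that join the two boundary circles, all oriented in the same direction. Let $\alpha\cdot\alpha'$ denote the algebraic number of interior crossings of two such lifts in minimal position. Put
\[ \tw_c(y,z)=\tfrac12\bigl(\max\alpha\cdot\alpha'+\min\alpha\cdot\alpha'\bigr),\qquad \alpha\in\pi_c(y),\ \alpha'\in\pi_c(z).\]
We choose the sign so that the positive full twist $T_c$ of the punctures enclosed by $c$ has positive twisting. Clearly $\tw_{gc}(gy,gz)=\tw_c(y,z)$ for $g\in B_n$. For $c,y,z$ in $D_n$ the value is the same in $D_{n+1}$, because the universal cover of $D_n$ embeds in that of $D_{n+1}$ and the crossings of lifts are preserved.

The following facts are essentially known. Part (c) is Behrstock's inequality \cite{Be}, with a uniform constant as in Leininger's proof (see \cite{Ma}). We include the short arguments because we use arcs and need independence of $n$.

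\begin{lemma}
\label{lemma:twist}
There is a constant $\theta\geq1$, independent of $n$, such that the following hold whenever the terms are defined.
\begin{enumerate}
\item[(a)] $\tw_c(y,z)=-\tw_c(z,y)$ and $|\tw_c(x,y)+\tw_c(y,z)+\tw_c(z,x)|\leq\theta$.
\item[(b)] If an arc of $y$ and a component of $z$ both cross $c$, and they are equal or have at most two interior points in common, then $|\tw_c(y,z)|\leq\theta$.
\item[(c)] If $|\tw_c(y,c')|>\theta$, then $|\tw_{c'}(y,c)|\leq\theta$.
\item[(d)] For frames $y,z$, only finitely many $c$ satisfy $|\tw_c(y,z)|>\theta$.
\item[(e)] $|\tw_c(y,T_c^ky)-k|\leq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (e) are standard properties of arcs in an annulus \cite[\S2.4]{MM}. The elements of $\pi_c(y)$ are disjoint, so each number $\alpha\cdot\alpha'$ differs from $\tw_c(y,z)$ by a universally bounded amount. Part (b) follows, since a lift of an arc projects injectively.

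For the rest, use geodesic representatives in the universal cover, compactified to a disc. Let $\ell$ be a lift of $c$ with stabilizer $\langle g\rangle$.

In (c), if $\theta$ is large enough, some lift $\widetilde y$ of a component of $y$ crosses $g^{-1}m$, $m$ and $gm$, where $m$ is a lift of $c'$ crossing $\ell$. The lines $g^{\pm1}m$ cut off boundary intervals $J^\pm$ on opposite sides of $m$, and both $\ell$ and $\widetilde y$ join $J^-$ to $J^+$. Let $\langle h\rangle$ be the stabilizer of $m$. It acts by translations on the boundary on each side of $m$, and lifts of $c'$ do not cross. Hence the intervals $h^jJ^\pm$ are pairwise disjoint, and $h^j\ell$ misses $\widetilde y$ for $j\neq0$. So the images of $\ell$ and $\widetilde y$ in the annulus of $c'$ meet at most once.

In (d), a lift of an arc $a$ of $y$ crosses two lifts $\widetilde b$ and $g\widetilde b$ of an arc $b$ of $z$. Thus $c$ is homotopic to a loop formed by a subarc of $a$ and a subarc of $b$. There are finitely many such loops.
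\end{proof}

One cannot simply add up the twisting numbers above a threshold, since the bounded errors in (a) would accumulate over many curves. Instead we measure the twisting about each curve between its neighbours. In the next lemma, $O(1)$ denotes a quantity bounded by a universal constant.

\begin{lemma}
\label{lemma:cocycle}
To each set $\cY$ of pairwise crossing curves in $D_n$ one can assign an antisymmetric function $q_\cY$ on pairs of frames, with $q_{g\cY}(gx,gy)=q_\cY(x,y)$ for $g\in B_n$, such that the following hold.
\begin{enumerate}
\item[(1)] $q_\cY(x,y)+q_\cY(y,z)+q_\cY(z,x)=O(1)$.
\item[(2)] Put $\Lambda(x,y)=\{c\in\cY\::\:|\tw_c(x,y)|\geq10\theta\}$. Then $q_\cY(x,y)$ depends only on the numbers $\tw_c(a,b)$ with $c\in\Lambda(x,y)$ and $a,b\in(\Lambda(x,y)\setminus\{c\})\cup\{x,y\}$. Moreover
\[|q_\cY(x,y)|\leq\sum_{c\in\Lambda(x,y)}|\tw_c(x,y)|,\]
and if $\Lambda(x,y)=\{c\}$ then $q_\cY(x,y)=\tw_c(x,y)+O(1)$.
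\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lemma:twist}(a) and (c) repeatedly. The set $\Lambda(x,y)$ is finite by (d). For distinct $c,c'\in\Lambda(x,y)$ write $c<c'$ if $|\tw_c(x,c')|>\theta$. In that case $|\tw_{c'}(x,c)|\leq\theta$, so $|\tw_{c'}(c,y)|\geq8\theta$, so $|\tw_c(c',y)|\leq\theta$. Thus
\begin{equation}
\label{equation:order}
c<c'\quad\Longrightarrow\quad|\tw_{c'}(x,c)|\leq\theta\ \text{ and }\ |\tw_c(c',y)|\leq\theta.
\end{equation}
If $c<c'$ fails, then $|\tw_c(c',y)|\geq8\theta$, so $|\tw_{c'}(c,y)|\leq\theta$, and hence $c'<c$. If $c<c'<c''$, then $|\tw_{c'}(c,c'')|\geq6\theta$ by \eqref{equation:order}, so $|\tw_c(c',c'')|\leq\theta$. Since $|\tw_c(x,c')|\geq8\theta$, this gives $c<c''$. Therefore $<$ is a linear order. Its defining condition does not involve $y$, and $\Lambda(y,x)$ carries the opposite order.

For a subset $F=\{c_1<\cdots<c_m\}$ of $\Lambda(x,y)$ on which $\tw_c(x,y)>0$, put $c_0=x$, $c_{m+1}=y$ and
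\[ v_{x,y}(F)=\sum_{i=1}^m\bigl(\tw_{c_i}(c_{i-1},c_{i+1})-100\theta\bigr).\]
Let $N(x,y)$ be the maximum of $v_{x,y}(F)$ over all such $F$, including the empty set, and define
\[q_\cY(x,y)=N(x,y)-N(y,x).\]
By \eqref{equation:order},
\begin{equation}
\label{equation:weight}
|\tw_{c_i}(c_{i-1},c_{i+1})-\tw_{c_i}(x,y)|\leq4\theta.
\end{equation}
This gives everything except (1).

Deleting $c$ from $F$ removes one term and changes at most two others, each by at most $8\theta$. So $v_{x,y}(F\setminus\{c\})\geq v_{x,y}(F)+80\theta-\tw_c(x,y)$. Hence every element of a maximizing $F$ has $\tw_c(x,y)\geq80\theta$.

Now fix $x,y,z$. Call $c\in\cY$ \emph{central} if $|\tw_c|>10\theta$ on all three pairs. Call it an \emph{$x$-curve} if
\[|\tw_c(y,z)|\leq10\theta\quad\text{and}\quad\max\{|\tw_c(x,y)|,|\tw_c(x,z)|\}\geq50\theta,\]
and define $y$-curves and $z$-curves in the same way. For an $x$-curve, $\tw_c(x,y)$ and $\tw_c(x,z)$ have the same sign and absolute value at least $39\theta$. Every curve with $|\tw_c(x,y)|\geq80\theta$ is an $x$-curve, a central curve or a $y$-curve.

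Suppose that $c,c'\in\Lambda(x,y)$ are distinct, with $|\tw_c(x,z)|\geq10\theta$ and $|\tw_{c'}(y,z)|\geq10\theta$. Then $c<c'$. Otherwise \eqref{equation:order} gives $|\tw_c(x,c')|\leq\theta$ and $|\tw_{c'}(c,y)|\leq\theta$. The first inequality implies $|\tw_c(c',z)|\geq8\theta$, so $|\tw_{c'}(c,z)|\leq\theta$. With the second this gives $|\tw_{c'}(y,z)|\leq3\theta$, a contradiction.

It follows that there is at most one central curve $c_*$. It also follows that in $\Lambda(x,y)$ the $x$-curves come first, then $c_*$, then the $y$-curves.

Let $N_x^+$ be the maximum of $v_{x,y}(F)$ over sets of $x$-curves with $\tw_c(x,y)>0$. Let $N_x^-$ be the maximum of $v_{y,x}(F)$ over sets of $x$-curves with $\tw_c(x,y)<0$. Using $z$ in place of $y$ keeps the same ordered sets and changes only one term of each sum, by at most $11\theta$. So $N_x^\pm$ is independent of this choice up to $O(1)$. Define $N_y^\pm$ and $N_z^\pm$ similarly.

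By \eqref{equation:weight}, splitting a set $F$ into its $x$-curves, its central curve and its $y$-curves changes at most three terms, each by $O(1)$. Therefore
\[ N(x,y)=N_x^++\max\{\tw_{c_*}(x,y),0\}+N_y^-+O(1),\]
where the middle term is omitted if $c_*$ does not exist. Consequently
\[ q_\cY(x,y)=(N_x^+-N_x^-)-(N_y^+-N_y^-)+\tw_{c_*}(x,y)+O(1).\]
Summing cyclically and using Lemma \ref{lemma:twist}(a) gives (1).
\end{proof}

\begin{remark*}
Lemma \ref{lemma:cocycle} is modelled on counting quasimorphisms \cite{Fu} and on their use for mapping class groups by Bestvina, Bromberg and Fujiwara \cite{BBF2}. The linear order, and the idea of correcting a projection by means of nearby curves, come from \cite{BBF1}. What matters below is that $\cY$ is arbitrary. This lets us select curves by their position in $(S^3,L)$, which is invisible in the braid group.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{theorem:exchange}]
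Fix $r$ as in Definition \ref{definition:exchange}. Let $\cC$ be any set of curves in $D_m$, each enclosing exactly $r$ punctures, and let $\cC_i$ consist of those enclosing the $i$th puncture. Distinct elements of $\cC_i$ cross: otherwise they would bound nested discs with no puncture between them. So we can define
\[ q_\cC=\frac1r\sum_{i=1}^mq_{\cC_i}.\]
This function is antisymmetric and satisfies $q_{g\cC}(gx,gy)=q_\cC(x,y)$. Lemma \ref{lemma:cocycle} gives
\begin{equation}
\label{equation:defect}
q_\cC(x,z)=q_\cC(x,y)+q_\cC(y,z)+O(m),
\end{equation}
with a universal implied constant.

Let $\gamma\in B_m$, and identify $D_m$ with the page of the closed braid $\widehat\gamma$ at which the word $\gamma$ begins and ends. A curve $c$ enclosing $r$ punctures bounds a disc $P(c)$ in this page. Let $\cP$ be a set of isotopy classes of discs in $(S^3,\widehat\gamma)$, in the sense of Definition \ref{definition:exchange}, meeting $\widehat\gamma$ in $r$ points. Put
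\[ \cC(\gamma,\cP)=\{c\::\:[P(c)]\in\cP\},\qquad t(\gamma,\cP)=q_{\cC(\gamma,\cP)}(x_m,\gamma x_m).\]
If $m<r$ there are no such curves and $t=0$. Pushing $P(c)$ once around the braid axis is an isotopy from $P(c)$ to $P(\gamma c)$. Hence \emph{$\cC(\gamma,\cP)$ is invariant under $\gamma$}.

\begin{claim}
\label{claim:conjugation}
If $\gamma'=g\gamma g^{-1}$, there is a bijection $\cP\leftrightarrow\cP'$ between the sets of isotopy classes for $\gamma$ and for $\gamma'$ such that $t(\gamma',\cP')=t(\gamma,\cP)+O(m)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:conjugation}]
There is a homeomorphism $(S^3,\widehat\gamma)\to(S^3,\widehat{\gamma'})$ which restricts to $g$ on the page. Let $\cP'$ be the image of $\cP$, and put $\cC=\cC(\gamma,\cP)$, $x=x_m$ and $y=g^{-1}x$. Then $\cC(\gamma',\cP')=g\cC$, so by \eqref{equation:defect}
\[ t(\gamma',\cP')=q_\cC(y,\gamma y)=q_\cC(y,x)+q_\cC(x,\gamma x)+q_\cC(\gamma x,\gamma y)+O(m).\]
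Since $\gamma\cC=\cC$, the third term equals $q_\cC(x,y)$ and cancels the first.
\end{proof}

\begin{claim}
\label{claim:stabilization}
The same conclusion holds for $\gamma'=\gamma\sigma_m^{\pm1}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:stabilization}]
The extra loop of $\widehat{\gamma'}$ bounds a disc disjoint from the part $D_m$ of the initial page $D_{m+1}$. Removing the loop gives a homeomorphism $(S^3,\widehat{\gamma'})\to(S^3,\widehat\gamma)$ which is the identity on this copy of $D_m$. Use it to match $\cP'$ with $\cP$. Then $\cC=\cC(\gamma,\cP)$ consists exactly of those curves of $\cC'=\cC(\gamma',\cP')$ that lie in $D_m$.

Put $x'=x_{m+1}=x_m\cup\{\varepsilon_m\}$. By \eqref{equation:defect},
\[ t(\gamma',\cP')=q_{\cC'}(x',\gamma x')+q_{\cC'}(\gamma x',\gamma\sigma_m^{\pm1}x')+O(m).\]
Each arc of $x'$ and each arc of $\sigma_m^{\pm1}x'$ are equal or meet at most twice. By Lemma \ref{lemma:twist}(b), all twisting numbers between these two frames are at most $\theta$ in absolute value. So the second term vanishes.

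In the first term both frames contain $\varepsilon_m$, so again by (b) no curve crossing $\varepsilon_m$ contributes. The remaining curves lie in $D_m$. For them the arc $\varepsilon_m$ plays no role, and the twisting numbers can be computed in $D_m$. By Lemma \ref{lemma:cocycle}(2), the first term equals $q_\cC(x_m,\gamma x_m)=t(\gamma,\cP)$.
\end{proof}

\begin{claim}
\label{claim:exchange}
There is $C_0=C_0(A,B)$ such that for every $k$ and every $\cP$,
\[ \bigl|\,t(\ex^k(\beta),\cP)-k(\delta_1-\delta_0)\bigr|\leq C_0,\]
where $\delta_i=1$ if $[P_i]\in\cP$ and $\delta_i=0$ otherwise.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:exchange}]
Let $x=x_n$, and let $c$ be the round curve enclosing the middle strands, so that $\tau=T_c$. We first check that $|\tw_{c'}(x,\tau^kx)|\leq3\theta$ for every other curve $c'$ enclosing $r$ punctures.

If $c'$ crosses $c$, this twisting number differs by at most $\theta$ from
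\[\tw_{c'}(x,c)+\tw_{c'}(c,\tau^kx)=\tw_{c'}(x,c)+\tw_{\tau^{-k}c'}(c,x).\]
Each arc of $x$ meets $c$ at most twice, so Lemma \ref{lemma:twist}(b) bounds both terms by $\theta$. If $c'$ does not cross $c$, the two curves bound disjoint discs, and some arc $a$ crosses $c'$ and misses $c$. Then $\tau$ fixes $a$ and $c'$, so $\tw_{c'}(x,a)+\tw_{c'}(a,\tau^kx)=0$, and Lemma \ref{lemma:twist}(a) applies.

The curve $c$ encloses exactly $r$ punctures, so it is counted $r$ times in the sum defining $q$. By Lemma \ref{lemma:twist}(e) and Lemma \ref{lemma:cocycle}(2), for any set $\mathcal D$ of curves enclosing $r$ punctures,
\begin{equation}
\label{equation:twist}
q_{\mathcal D}(x,\tau^kx)=\begin{cases}k+O(1)&\text{if }c\in\mathcal D,\\ 0&\text{if }c\notin\mathcal D.\end{cases}
\end{equation}

Put $f=A\tau^kB\tau^{-k}$ and $\cC=\cC(f,\cP)$. Apply \eqref{equation:defect} along the sequence of frames
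\[ x,\quad Ax,\quad A\tau^kx,\quad A\tau^kBx,\quad fx.\]
The first and third steps are translates of $(x,Ax)$ and $(x,Bx)$. By Lemma \ref{lemma:twist}(d) and Lemma \ref{lemma:cocycle}(2), they contribute amounts bounded independently of $k$ and $\cC$. By \eqref{equation:twist}, up to $O(1)$, the second step contributes $k$ if $A(c)\in\cC$, and the fourth contributes $-k$ if $A\tau^kB(c)=f(c)\in\cC$. Otherwise they contribute nothing.

Finally, $P(f(c))$ is isotopic to $P(c)$, which is $P_0$. Pushing $P_1$ forward through $A$ shows that $P_1$ is isotopic to $P(A(c))$.
\end{proof}

Let $d=d(\ex^k(\beta),\ex^l(\beta))$, and take $\cP=\{[P_1]\}$ for $\ex^k(\beta)$. By stable non-degeneracy $\delta_1=1$ and $\delta_0=0$, so $|t(\ex^k(\beta),\cP)|\geq|k|-C_0$.

A shortest sequence from $\ex^k(\beta)$ to $\ex^l(\beta)$ consists of $d$ stabilizations and destabilizations and at most $d+1$ conjugations, all on at most $n+d$ strands. Carry $\cP$ along it by Claims \ref{claim:conjugation} and \ref{claim:stabilization}. We arrive at a set $\cP'$ for $\ex^l(\beta)$, and $t$ has changed by $O((d+1)(n+d))$. Whatever $\cP'$ is, Claim \ref{claim:exchange} gives $|t(\ex^l(\beta),\cP')|\leq|l|+C_0$. Hence
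\[ |k|-|l|\leq2C_0+O((d+1)(n+d))\leq C(d+1)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We take $r=2$, so $\tau=\sigma_2^2$, and use two blocks modelled on Morton's braid \cite{Mo2}:
\[ A=\sigma_1^2\sigma_2^{-1}\sigma_1,\qquad B_0=\sigma_3^{-1}\sigma_2\sigma_3^{-1}.\]
Then $\beta_k=\ex^k(AB_0)$. Moving the last letter of $AB_0$ to the front gives
\[\sigma_1^2\,\sigma_3^{-1}\sigma_2^{-1}\sigma_3^{-1}\,\sigma_1\sigma_2=\sigma_1^2\,\sigma_2^{-1}\sigma_3^{-1}\sigma_2^{-1}\,\sigma_1\sigma_2.\]
This destabilizes to $\sigma_1^2\sigma_2^{-2}\sigma_1\sigma_2=\sigma_1^3\sigma_2\sigma_1^{-2}$, a conjugate of $\sigma_1\sigma_2$. So $\beta_0$ is at distance three from the trivial $1$-braid, and every $\widehat{\beta_k}$ is the unknot.

Given $L$ and $n\geq b(L)+3$, choose an $(n-3)$-braid $\gamma$ with closure $L$. Place it on the strands $4,\ldots,n$ and put $B=B_0\gamma$. The closure of $AB$ is the connected sum of the unknot and $L$, which is $L$. Parts (i) and (ii) therefore follow from Theorem \ref{theorem:exchange} and the next claim.

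\begin{claim}
\label{claim:discs}
The exchange move of $AB$ is stably non-degenerate.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:discs}]
Let $P$ be a disc meeting $L$ in two points of the same sign. Let $\Gamma(P)$ be the quotient of $\pi_1(S^3\setminus(L\cup P))$, based next to $\partial P$, by the squares of the meridians of $L$ and by a parallel copy of $\partial P$. The two meridians on the side where $L$ leaves $P$ have product $\partial P$, so they define a single element $\rho^+$ of $\Gamma(P)$. Those on the side where $L$ enters define $\rho^-$. The triple $(\Gamma(P),\rho^+,\rho^-)$ is an isotopy invariant of $P$.

For $P=P_0$ or $P_1$, a Wirtinger presentation is read off from the closed braid with the middle strands cut at $P$. A homomorphism from $\Gamma(P)$ is thus a labelling of the arcs by elements of square one, obeying the crossing relations, in which the two arcs leaving $P$ agree and the two arcs entering $P$ agree.

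Given two such elements $s_0,s_1$, put $s_j=(s_1s_0)^js_0$. The crossing relations act on the indices of adjacent strands as in Fox colourings: $\sigma_i$ by $(a,b)\mapsto(2a-b,a)$, and $\sigma_i^{-1}$ by $(a,b)\mapsto(b,2b-a)$. On the strands $1,2,3$ for $A$, and on the strands $2,3,4$ for $B_0$, we get
\begin{align*}
A&:\ (1,0,0)\mapsto(2,1,0)\mapsto(2,0,-1)\mapsto(4,2,-1)\mapsto(6,4,-1),\\
B_0&:\ (0,0,1)\mapsto(0,1,2)\mapsto(-1,0,2)\mapsto(-1,2,4).
\end{align*}
Closing the outer strand imposes $(s_1s_0)^5=1$ for $A$ and $(s_1s_0)^3=1$ for $B_0$. In either case both middle strands then leave with the label $s_{-1}=s_0s_1s_0$.

The factor $\gamma$ does not affect this computation. It preserves the product of the labels on the strands $4,\ldots,n$, and the strands $5,\ldots,n$ close up, so it does not change the label of the fourth strand. Conversely, these strands can always be given one common label.

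Hence, if both middle strands enter $Q_A$ with a label $\rho$, they leave with a common label $\rho'$, and the labels that can occur are exactly those with $\rho'^2=1$ and $(\rho\rho')^5=1$. The same holds for $Q_B$ with exponent $3$.

Consider the amalgam of two finite dihedral groups
\[ H=\langle u,w,v\mid u^2,\ w^2,\ v^2,\ (uw)^3,\ (wv)^5\rangle=\langle u,w\rangle*_{\langle w\rangle}\langle w,v\rangle.\]
Starting from $P_0$ the link passes through $Q_B$ and then $Q_A$. So there is a homomorphism $\Gamma(P_0)\to H$ with $\rho^+\mapsto u$ and $\rho^-\mapsto v$. Starting from $P_1$ the order is reversed. So $\Gamma(P_1)$ contains an element $\rho$ with $\rho^2=(\rho^+\rho)^5=(\rho\rho^-)^3=1$. If $P_0$ and $P_1$ were isotopic, we would obtain $w'\in H$ with
\[ w'^2=(uw')^5=(w'v)^3=1.\]

Let $e$ be the edge of the Bass--Serre tree of $H$ with stabilizer $\langle w\rangle$. The element $u$ fixes one end of $e$, the element $v$ fixes the other, and neither fixes $e$. So their fixed subtrees lie on opposite sides of $e$. The groups $\langle u,w'\rangle$ and $\langle w',v\rangle$ are finite, so each fixes a vertex. The fixed subtree of $w'$ therefore meets both sides and contains $e$. Thus $w'=1$ or $w'=w$. Both contradict $(uw')^5=1$.
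\end{proof}

For (iii), replace $B_0$ by $\sigma_3\sigma_2^{-1}\sigma_3$. It sends $(0,0,1)$ to $(-1,-4,-2)$, which again imposes $(s_1s_0)^3=1$ and gives the outgoing label $s_{-1}$. So the proof of Claim \ref{claim:discs} applies unchanged. The braid $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_3\sigma_2^{-1}\sigma_3$ is the standard representative of $7_6$ (up to mirror image, which preserves Markov distance), and this knot has braid index four.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:hyperbolic}]
Suppose that an isotopy of $(S^3,L)$ ends at a map $h$ with $h(P_0)=P_1$. The solid torus complementary to $V$ is a tubular neighbourhood of a parallel copy of either $\partial P_i$, so we may assume $h(V)=V$. The interior of $W=V\setminus L$ is homeomorphic to the complement of $L\cup\partial P_0$, so it is hyperbolic. By Mostow rigidity and \cite{Wa}, $h|_W$ is isotopic to a map $g$ of finite order. This map extends over the complementary solid torus to a periodic diffeomorphism of $S^3\setminus L$ homotopic to the identity.

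We recall Borel's argument that such a map is trivial. If it is not, take a power of prime order. Since $\pi_1(S^3\setminus L)$ has trivial centre, this power has a lift of the same order to the universal cover which commutes with all deck transformations. By Smith theory the fixed set of the lift is a line. Then $\pi_1(S^3\setminus L)$ acts freely and properly on a line, which is impossible for a hyperbolic link.

So $h|_W$ is isotopic to the identity, and $P_0\setminus L$ and $P_1\setminus L$ are isotopic in $W$. They are disjoint and incompressible, so they cobound a product region \cite[Proposition 5.4]{Wa}. This means that $Q_A$ or $Q_B$ is isotopic to a braid, contrary to assumption. Hence the exchange move is stably non-degenerate, and Theorem \ref{theorem:exchange} applies.
\end{proof}

Our argument does not determine the exact rate of growth. Performing the exchange moves one at a time gives $d(\beta_k,\beta_0)\leq2k$. The square root in our lower bound appears because a single move on $m$ strands is allowed an error of order $m$ in Claims \ref{claim:conjugation} and \ref{claim:stabilization}.

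\begin{question}
Does $d(\beta_k,\beta_0)$ grow linearly in $k$? For an arbitrary exchange move, is $d(\ex^k(\beta),\beta)$ bounded exactly when $Q_A$ or $Q_B$ is isotopic to a braid?
\end{question}

\end{document}
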